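\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\dd}{\mathfrak{d}}

\title{Exact Minimax Rates and Constants of Post-Processed Posteriors for Banded Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study post-processed posteriors for a $p\times p$ covariance matrix with bandwidth $k$ and eigenvalues in $[M_1,M_0]$, given $n$ normal observations. Lee, Lee and Lee bounded the squared spectral norm risk of the banding post-processed posterior by $C(M_0,M_1)(\log k)^2(k+\log p)/n$. We remove the factor $(\log k)^2$, which shows that their procedure is rate optimal. We then determine the role of the eigenvalue bounds. For a scale of losses running from the spectral norm to the stronger relative spectral norm, we find the minimax risk up to absolute constants for all $n,p,k,M_0$ and $M_1$. In the relative norm it is
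$\min\{(1-1/\kappa)^2,\,(d+\log p)/n\}$, where $\kappa=M_0/M_1$ and $d=\min(k\sqrt\kappa,p)$.
Banding does not attain this rate, and we give a single post-processing function that is rate optimal along the whole scale. Finally, we obtain the exact constant for ill-conditioned classes. If $\kappa\to\infty$ and $\log p\ll k\sqrt\kappa\ll\min(n,p)$, the minimax relative risk is $\{1+o(1)\}k\sqrt\kappa/n$, and an explicit post-processed posterior attains it.
\end{abstract}

\section{Introduction}

This paper determines how accurately a post-processed posterior can estimate a banded covariance matrix. Such a posterior is obtained by sampling from a convenient unconstrained posterior and mapping each sample into the constrained space. \citet{LLL20} introduced the method for covariances with bandwidth $k$ and eigenvalues in $[M_1,M_0]$, applying the band operation to inverse-Wishart samples. They measured its accuracy by the posterior risk (P-risk) of \citet{LL18} under the squared spectral norm. Their Theorems 3.1 and 3.2 give, respectively, the upper and lower bounds
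\begin{equation}\label{eq:old}
C(M_0,M_1)(\log k)^2\,\frac{k+\log p}{n}
\qquad\text{and}\qquad
c(M_0,M_1)\,\frac{k+\log p}{n}.
\end{equation}

The logarithmic gap can be avoided by tapering, which enlarges the bandwidth of the estimate. This follows for point estimators from \citet{CZZ10}, and \citet{LLL21} analysed tapering post-processed posteriors for the conditional mean operator. For banding itself, \citet{XB14} sharpened the result of \citet{BL08} and showed that the banded sample covariance has squared error of order $\|(|\sigma_{ij}|)\|^2(k+\log p)/n$. The first factor is not bounded uniformly in $k$ on the present class. The bounds for general masks by \citet{LV12} and \citet{CGT12} involve only $\|\Sigma\|$, but they multiply $k$ by a power of $\log p$.

A second gap in \eqref{eq:old} concerns $M_0$ and $M_1$. Prediction and other common uses of a covariance involve its inverse. When the condition number $\kappa=M_0/M_1$ is large, a small spectral norm error says little about the inverse, and the appropriate loss is the relative error $\|\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}-I_p\|$, where $\Sigma_0$ is the true covariance. This loss controls the precision matrix, every eigenvalue and every conditional variance in relative terms. Converting even an optimal spectral norm bound gives only the squared relative error $\kappa^2(k+\log p)/n$. We are not aware of an earlier result that identifies the correct dependence on $\kappa$.

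We close both gaps. First, the banding post-processed posterior has P-risk of order $M_0^2(k+\log p)/n$, with no $\log k$ and no dependence on $M_1$. Second, the effective dimension for the relative error is $\min(k\sqrt\kappa,p)+\log p$. We prove matching upper and lower bounds with absolute constants, for all values of the parameters and for a scale of losses that includes the spectral norm. For tridiagonal matrices, for example, a sample size of order $\sqrt\kappa+\log p$ gives a small relative P-risk, whereas banding needs order $\kappa^2$. Third, we find the minimax risk to within a factor $1+o(1)$ when $\kappa$ diverges and the term $\log p$ is negligible.

The length $k\sqrt\kappa$ is familiar as the decay length of the inverse of a band matrix \citep{DMS84}. Several of our tools also have precedents. \citet{CZZ10} and \citet{HN17} reduce estimation problems to diagonal blocks. Our passage from blocks to the whole matrix is a version of the IMS localization formula \citep{CFKS87}; see \citet{CCL23} for related spectral approximations of band matrices. The procedure that attains the exact constant is built from the dual estimator of \citet{K96}, which \citet{LLL20} examined numerically as a post-processing function.

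Section \ref{sec:ppp} defines the procedures. Section \ref{sec:prop} states the minimax rates and the minimax constant, and Section \ref{sec:con} concludes. All proofs are in the supplementary material that follows the conclusion.

\section{Post-Processed Posteriors}\label{sec:ppp}

Let $X_1,\ldots,X_n$ be independent $N_p(0,\Sigma_0)$ vectors, and put $S_n=n^{-1}\sum_iX_iX_i^T$. A matrix is $k$-banded if its $(i,j)$ entry vanishes for $|i-j|>k$. For $1\le k<p$ and $0<M_1\le M_0$, the parameter space is
\[
\calB_{p,k}=\calB_{p,k}(M_0,M_1)=\{\Sigma:\ \Sigma\text{ is symmetric and $k$-banded},\ M_1I_p\le\Sigma\le M_0I_p\},
\]
where matrix inequalities refer to the nonnegative definite order. We write $\kappa=M_0/M_1$. All of $p,k,M_0,M_1$ may depend on $n$.

The spectral norm is $\|\cdot\|$. For $G>0$ and symmetric $\Delta$, let $\|\Delta\|_G=\|G^{-1/2}\Delta G^{-1/2}\|$, so that $\|\Delta\|_G\le\delta$ means $\pm\Delta\le\delta G$. A \emph{window} is a nonempty set $J$ of consecutive integers in $[p]=\{1,\ldots,p\}$. We write $G_J$ for a principal submatrix, and $[\,\cdot\,]^0$ for the operation that returns a submatrix to its position and fills the other entries with zeros. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

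Each procedure has two steps.

\medskip
\noindent\textbf{Step 1.} (Initial posterior)
Let $IW_p(A,\nu)$ have density proportional to $|\Sigma|^{-\nu/2}\exp\{-\tr(\Sigma^{-1}A)/2\}$. The initial prior is $\pi^i=IW_p(A,2p+a)$ with $A>0$ and $a>0$. Draw
\[
\Sigma\mid X_1,\ldots,X_n\ \sim\ IW_p(A+nS_n,\,2p+b),\qquad b=n+a,
\]
and write $\tilde\Sigma=(b/n)\Sigma$.

\medskip
\noindent\textbf{Step 2.} (Post-processing)
Return $f(\Sigma)$, where $f$ is one of the following functions.

\smallskip
\emph{Banding.} Let $B_k$ set the entries with $|i-j|>k$ to zero. The function of \citet{LLL20} is
\[
B_k^{(\epsilon)}(\Sigma)=B_k(\Sigma)+[\epsilon-\lambda_{\min}\{B_k(\Sigma)\}]_+I_p,\qquad\epsilon>0.
\]

\emph{Multiscale projection.} Define
\begin{equation}\label{eq:fP}
f^P(\Sigma)=\argmin_{G\in\calB_{p,k}}\ \max_{J:\,|J|\le n/2}\ \frac{\|G_J-\tilde\Sigma_J\|_{\tilde\Sigma_J}}{(|J|+\log p)^{1/2}},
\end{equation}
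where $J$ runs over windows and ties are broken by the least Frobenius norm. This is a semidefinite program. One may instead minimize over all nonnegative definite $k$-banded matrices, which removes $M_0$ and $M_1$ from \eqref{eq:fP} and leaves Theorem \ref{thm:proj} and its proof unchanged.

\smallskip
\emph{Local dual function.} Let $\pa(i)=\{j\ge1:i-k\le j<i\}$. For a positive definite matrix $G$ of any size, let $u_i$ be the vector, unique up to sign, that is supported on $\pa(i)\cup\{i\}$ and satisfies
\[
(G^{-1}u_i)_j=0\quad\text{for } j\in\pa(i),\qquad u_i^TG^{-1}u_i=1.
\]
The $k$-banded matrix $\calD(G)=\sum_iu_iu_i^T$ is the dual estimator of \citet{K96} in Cholesky form. We apply it to sliding windows. Fix an integer $h\ge6k$, and let
\[
w_j=\Big(\frac2{h+1}\Big)^{1/2}\sin\frac{\pi j}{h+1}\quad(1\le j\le h),\qquad w_j=0\quad\text{otherwise}.
\]
For an integer $l$, put $J_l=\{l+1,\ldots,l+h\}\cap[p]$ and $D_l=\diag(w_{i-l})_{i\in[p]}$. The map $\calT(G)=\sum_lD_lGD_l$ multiplies the $(i,j)$ entry by $\varphi(i-j)=\sum_lw_{i-l}w_{j-l}$. This number is positive for $|i-j|\le k$, so $\calT$ is inverted on $k$-banded matrices by entrywise division. Define
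\begin{equation}\label{eq:fD}
f^D(\Sigma)=\calT^{-1}\Big(\sum_{l:\,J_l\neq\emptyset}D_l\,[\calD(\tilde\Sigma_{J_l})]^0D_l\Big)
\end{equation}
if the right side is positive definite, and $f^D(\Sigma)=M_1I_p$ otherwise.

\section{Properties of Post-Processed Posteriors}\label{sec:prop}

\subsection{Minimax Convergence Rates}

Let $\Pi^*$ be the set of all pairs $(\pi,f)$, where $\pi$ is a prior on the positive definite matrices and $f$ is a measurable map into the symmetric matrices. Let $E$ denote expectation over both the data and the posterior sample $\Sigma$. For $0\le t\le M_0$, define the maximal and the minimax P-risk by
\[
\calR_t(\pi,f)=\sup_{\Sigma_0\in\calB_{p,k}}E\|f(\Sigma)-\Sigma_0\|^2_{\Sigma_0+tI_p},
\qquad
\calR_t^*=\inf_{(\pi,f)\in\Pi^*}\calR_t(\pi,f).
\]
The loss increases as $t$ decreases. At $t=0$ it is the squared relative error. At $t=M_0$ it is equivalent to the loss in \eqref{eq:old}, because
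\[
\|\Delta\|/(2M_0)\le\|\Delta\|_{\Sigma_0+M_0I_p}\le\|\Delta\|/M_0.
\]
The rates are expressed through
\[
\kappa_t=\frac{M_0}{\max(M_1,t)},\qquad d_t=\min(k\sqrt{\kappa_t},\,p).
\]
In particular $d_{M_0}=k$ and $d_0=\min(k\sqrt\kappa,p)$.

We state two upper bounds and then the matching minimax result.

\begin{theorem}\label{thm:band}
Let $A\in\calB_{p,k}$, $n\ge32$ and $k+\log p\le\tau n$ for some $\tau>0$. Then
\[
\sup_{\Sigma_0\in\calB_{p,k}}E\|B_k^{(\epsilon)}(\Sigma)-\Sigma_0\|^2
\le C_\tau M_0^2\Big(\frac{k+\log p}{n}+\frac{a^2}{n^2}\Big)+2(\epsilon-M_1)_+^2,
\]
where $C_\tau$ depends only on $\tau$.
\end{theorem}

\begin{theorem}\label{thm:proj}
Let $A\le(M_1/n)I_p$. For every $t\in[0,M_0]$ such that $d_t+\log p\le n/128$,
\[
\calR_t(\pi^i,f^P)\le C\,\frac{d_t+\log p}{n}.
\]
\end{theorem}

\begin{theorem}\label{thm:minimax}
For all $n\ge1$, $1\le k<p$, $0<M_1\le M_0$ and $0\le t\le M_0$,
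\[
c\min\Big\{\Big(1-\frac1\kappa\Big)^2,\frac{d_t+\log p}{n}\Big\}
\le\calR_t^*\le
C\min\Big\{\Big(1-\frac1\kappa\Big)^2,\frac{d_t+\log p}{n}\Big\}.
\]
The lower bound holds for all randomized estimators.
\end{theorem}

If $\epsilon\le M_1$ and $a^2\le n(k+\log p)$, Theorem \ref{thm:band} gives the bound $C_\tau M_0^2(k+\log p)/n$ and closes the gap in \eqref{eq:old}. The value used in the simulations of \citet{LLL20} is $a=3$. Their stated condition $a\le n/4$ is not sufficient by itself, since for fixed $p$ and $a=n/4$ the posterior samples converge to $4\Sigma_0/5$.

The procedure in Theorem \ref{thm:proj} does not depend on $t$. By Theorem \ref{thm:minimax}, it is simultaneously rate optimal for every loss in the scale for which the constant function $f=M_1I_p$ is not already rate optimal. Banding does not have this property.

\begin{proposition}\label{prop:bad}
If $p\ge k+3$, $n\ge2$ and $a\le n$, then $\calR_0(\pi^i,B_k^{(\epsilon)})\ge\kappa^2/(64n)$ for all $A$ and $\epsilon$.
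\end{proposition}

\subsection{Minimax Constant}

We now consider the relative error and write $d=d_0=\min(k\sqrt\kappa,p)$. For a positive definite $k$-banded matrix $G$ of any size, define
\begin{equation}\label{eq:eff}
H(G)=\sum_{i\ge2}\big[\{(G^{-1})_{\pa(i)}\}^{-1}\big]^0,\qquad \dd(G)=\|H(G)\|_G,
\end{equation}
and let $d^*=\max_{G\in\calB_{p,k}}\dd(G)$. The $i$th summand is the conditional covariance of a $N(0,G)$ vector given its coordinates outside $\pa(i)$. The following deterministic result is the source of the factor $\sqrt\kappa$.

\begin{proposition}\label{prop:eff}
We have $d^*\le d$, and $d^*\ge d/23$ if $p\ge2k$. If $k/d\to0$ and $p/(k\sqrt\kappa)$ tends to $0$ or to $\infty$, then $d^*/d\to1$.
\end{proposition}

\begin{theorem}\label{thm:exact}
Suppose that $k+\log p=o(d)$ and $d=o(n)$. Then
\[
\calR_0^*=\{1+o(1)\}\frac{d^*}{n}.
\]
In particular,
\[
\calR_0^*=\{1+o(1)\}\times
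\begin{cases}
k\sqrt\kappa/n,&\text{if } k\sqrt\kappa=o(p),\\
p/n,&\text{if } p=o(k\sqrt\kappa).
\end{cases}
\]
Moreover, let $A\le(M_1/n)I_p$ and $h=\lceil\ell k\sqrt\kappa\,\rceil$, where $\ell=\{\max(k/d,d/n)\}^{-1/4}$. Then, uniformly in $a>0$,
\begin{equation}\label{eq:exactupper}
\calR_0(\pi^i,f^D)\le\Big\{1+\frac{n}{n+a}+o(1)\Big\}\frac{d^*}{n}.
\end{equation}
\end{theorem}

The term $n/(n+a)$ in \eqref{eq:exactupper} comes from the spread of the initial posterior. For every $a$ the local dual procedure is within a factor $2+o(1)$ of the minimax P-risk. It is asymptotically minimax when $a/n\to\infty$, in which case the posterior spread is negligible compared with the sampling error.

\section{Conclusion}\label{sec:con}

The banding post-processed posterior attains the minimax rate in the spectral norm. In the relative norm the bandwidth $k$ is replaced by $\min(k\sqrt\kappa,p)$, and a different post-processing function is needed. The rates hold with absolute constants over the whole range of parameters, and for ill-conditioned classes the leading constant is known as well.

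We have treated $k$ as known. Theorem \ref{thm:exact} does not give the exact constant when $\kappa$ or $p/k$ is bounded, or when $\log p$ is not negligible compared with $d$. When $p$ and $k\sqrt\kappa$ are of the same order, we have the variational formula \eqref{eq:eff} for $d^*$ but no closed form.

\appendix
\section{Supplementary Material: Proofs}

\subsection{Preliminaries}

For a random variable or matrix $F$, write $\|F\|_{L^q}=(E\|F\|^q)^{1/q}$. The coordinate vectors are $e_i$. We use four standard facts.

\begin{enumerate}
\item[(F1)] For a random $m\times m$ matrix, $\|F\|_{L^q}\le2\cdot81^{m/q}\sup_{x,y}\|x^TFy\|_{L^q}$, where $x,y$ are unit vectors. If $F$ is symmetric, one may take $y=x$. This follows by using a $1/4$-net of size at most $9^m$ \citep[Section 4.4]{V18}.
\item[(F2)] $\|\max_{j\le N}|\xi_j|\|_{L^q}\le N^{1/q}\max_j\|\xi_j\|_{L^q}$.
\item[(F3)] For $1\le q\le\nu/16$, both $\chi^2_\nu/\nu-1$ and $\nu/\chi^2_\nu-1$ have $L^q$ norm at most $C(q/\nu)^{1/2}$. The first bound is the usual chi-square concentration, valid for $q\le\nu$. The second follows from it by the Cauchy--Schwarz inequality, since $E(\nu/\chi_\nu^2)^j=\prod_{i\le j}\nu/(\nu-2i)\le2^j$ for integers $j\le\nu/4$.
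\item[(F4)] If $W$ has the Wishart law $W_m(\nu,I)$ and $x$ is a unit vector, then $x^TWx\sim\chi^2_\nu$, and $1/(x^TW^{-1}x)\sim\chi^2_{\nu-m+1}$ when $\nu>m-1$. Under the initial posterior, $(\Sigma_J)^{-1}\sim W_m[b+m-1,\{(A+nS_n)_J\}^{-1}]$ for $|J|=m$. See \citet[Section 3.2]{M82}.
\end{enumerate}

\begin{lemma}\label{lem:bern}
Let $G=(g_{ij})$ be a real square matrix with $g_{ij}=0$ whenever $|i-j-x_0|>\beta$, where $x_0\in\bbR$. Then the matrix with entries $(i-j-x_0)g_{ij}$ has norm at most $\beta\|G\|$.
\end{lemma}

\begin{proof}
For real $\theta$, the matrix $G(\theta)=(e^{\mathrm i(i-j-x_0)\theta}g_{ij})$ is obtained by multiplying $G$ by diagonal unitary matrices, so it has norm $\|G\|$. For unit vectors $x,y$, the function $x^TG(\theta)y$ is therefore entire, of exponential type at most $\beta$, and bounded by $\|G\|$ on $\bbR$. Bernstein's inequality \citep[Theorem 11.1.2]{B54} bounds its derivative at zero by $\beta\|G\|$.
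\end{proof}

The next lemma converts relative bounds on windows into a global bound.

\begin{lemma}\label{lem:glue}
Let $h\ge6k$, and let $G>0$ and $\Delta$ be symmetric and $k$-banded. If $\pm\calT(\Delta)\le\delta\calT(G)$, then
\[
\pm\Delta\le\delta\{G+39(k/h)^2\|G\|I_p\}.
\]
The hypothesis holds if $\|\Delta_J\|_{G_J}\le\delta$ for all windows with $|J|\le h$.
\end{lemma}

\begin{proof}
We have $\varphi(0)=1$. Since $w_{j-1}+w_{j+1}=2w_j\cos\{\pi/(h+1)\}$ for $1\le j\le h$, we also have $\varphi(1)=\cos\{\pi/(h+1)\}$. Moreover $\varphi(j)=\int e^{\mathrm ij\theta}\mu(d\theta)$ for the symmetric probability measure $\mu(d\theta)=|\sum_jw_je^{\mathrm ij\theta}|^2d\theta/(2\pi)$ on $[-\pi,\pi]$, the Fej\'er--Korovkin kernel. Hence
\[
\int\theta^2\mu(d\theta)\le\frac{\pi^2}{2}\{1-\varphi(1)\}\le\frac{\pi^4}{4h^2}.
\]
For a $k$-banded matrix $Y$, let $Y(\theta)=(e^{\mathrm i(i-j)\theta}y_{ij})$. Then $\calT(Y)=\int Y(\theta)\mu(d\theta)$, so $\|\calT(Y)\|\le\|Y\|$. Two applications of Lemma \ref{lem:bern} give $\|Y''(\theta)\|\le k^2\|Y\|$. By Taylor's formula and the symmetry of $\mu$,
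\[
\|\calT(Y)-Y\|\le\eta\|Y\|,\qquad\eta=13(k/h)^2<1/2.
\]
Thus $\|\Delta\|\le\delta\|G\|+\eta\|\Delta\|$, and so $\|\Delta\|\le2\delta\|G\|$. It follows that
\[
\pm\Delta\le\delta\calT(G)+\eta\|\Delta\|I_p\le\delta(G+3\eta\|G\|I_p).
\]
For the last assertion, sum the inequalities $\pm D_l\Delta D_l\le\delta D_lGD_l$ over $l$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:band} and Proposition \ref{prop:bad}}

The band operation can increase the norm of a fixed matrix by a factor of order $\log k$. Rotation invariance prevents this.

\begin{lemma}\label{lem:rot}
Let $Y$ be a symmetric random $m\times m$ matrix whose law is invariant under orthogonal conjugation, and let $\Psi\ge0$ be fixed. For $2\le q\le m$,
\[
\|B_k(\Psi^{1/2}Y\Psi^{1/2})\|_{L^q}\le C\,81^{m/q}\{\|\Psi\|+\|B_k(\Psi)\|\}\|Y\|_{L^q}.
\]
\end{lemma}

\begin{proof}
Replace $Y$ by $OYO^T$, where $O$ is uniform on $SO(m)$ and independent of $Y$, and condition on $Y$. For unit vectors $x,y$, let
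\[
g(O)=x^TB_k(\Psi^{1/2}OYO^T\Psi^{1/2})y=\tr\{OYO^T\Psi^{1/2}B_k(yx^T)\Psi^{1/2}\}.
\]
Since $\|B_k(yx^T)\|_F\le1$, the function $g$ is Lipschitz in the Frobenius norm with constant $L=2\|Y\|\|\Psi\|$. The mean of $OYO^T$ is $(\tr Y/m)I$, so $|Eg|\le\|Y\|\|B_k(\Psi)\|$.

By concentration on $SO(m)$ \citep[Theorem 5.17]{Me19}, the probability that $|g-Eg|\ge u$ is at most $2\exp\{-(m-2)u^2/(24L^2)\}$. For $m\ge3$ this gives $\|g-Eg\|_{L^q}\le CL(q/m)^{1/2}\le CL$. For $m=2$ the same bound holds because $SO(2)$ has bounded diameter. Integrate over $Y$ and apply (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Put $h=6k+\lceil\log p\rceil$, $m=\min(h,p)$ and $q=\min(m,n/16)$. Then $q\ge2$, $\log p\le m\le7(k+\log p)$ and $m/q\le C_\tau$. Fix a window $J$ of length $m$, and let $\Psi=(A+nS_n)/b$. By (F4),
\[
(S_n-\Sigma_0)_J=\Sigma_{0,J}^{1/2}Y_1\Sigma_{0,J}^{1/2},\qquad
(\Sigma-\Psi)_J=\Psi_J^{1/2}Y_2\Psi_J^{1/2},
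\]
where $Y_1=W_1/n-I$ with $W_1\sim W_m(n,I)$, and $Y_2=bW_2^{-1}-I$ with $W_2\sim W_m(b+m-1,I)$ independent of the data. Both $Y_1$ and $Y_2$ have invariant laws. By (F1), (F3) and (F4), their $L^q$ norms are at most $C_\tau(m/n)^{1/2}$.

In the identity $\Psi-\Sigma_0=(n/b)(S_n-\Sigma_0)+(A-a\Sigma_0)/b$, the last term is $k$-banded and has norm at most $M_0(1+a)/b$. Since $B_k(\Sigma_0)=\Sigma_0$, Lemma \ref{lem:rot} gives
\[
\|(\Psi-\Sigma_0)_J\|_{L^q}+\|B_k(\Psi-\Sigma_0)_J\|_{L^q}\le C_\tau M_0\{(m/n)^{1/2}+(1+a)/b\}.
\]
In particular, $\Psi_J$ and $B_k(\Psi_J)$ have $L^q$ norms at most $C_\tau M_0$. Applying Lemma \ref{lem:rot} conditionally on the data now gives $\|B_k(\Sigma-\Psi)_J\|_{L^q}\le C_\tau M_0(m/n)^{1/2}$.

Let $\Delta=B_k(\Sigma)-\Sigma_0$. Lemma \ref{lem:glue} with $G=I_p$ shows that $\|\Delta\|\le3\max_{|J|=m}\|\Delta_J\|$. By (F2) and $p^{1/q}\le C_\tau$,
\[
\|\Delta\|_{L^2}\le C_\tau M_0\{(m/n)^{1/2}+a/n\}.
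\]
Finally, $\lambda_{\min}\{B_k(\Sigma)\}\ge M_1-\|\Delta\|$, so $\|B_k^{(\epsilon)}(\Sigma)-\Sigma_0\|\le2\|\Delta\|+(\epsilon-M_1)_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
Let $x=(e_1-e_2)/\sqrt2$, $y=(e_{k+2}-e_{k+3})/\sqrt2$ and
\[
\Sigma_0=M_0I_p-(M_0-M_1)(xx^T+yy^T)\in\calB_{p,k}.
\]
The vectors $x$ and $y$ are orthogonal eigenvectors of $\Sigma_0$ with eigenvalue $M_1$, and $x^TB_k^{(\epsilon)}(\Sigma)y=-\sigma_{2,k+2}/2$. The relative error is therefore at least $|\sigma_{2,k+2}|/(2M_1)$. The posterior mean of $\Sigma$ is $(A+nS_n)/(b-2)$. Its $(2,k+2)$ entry has variance $n(M_0+M_1)^2/\{4(b-2)^2\}\ge M_0^2/(16n)$, and this is a lower bound for $E\sigma_{2,k+2}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proj}}

Let $J$ be a window of length $m\le n/2$. Write $\Sigma_{0,J}=UU^T$ with $U$ upper triangular, and set $F_J=U^{-1}\tilde\Sigma_JU^{-T}$. Take independent matrices $W_1\sim W_m(n,I)$ and $W_2\sim W_m(b+m-1,I)$. Factor them as $W_1=R_1R_1^T$ and $W_2=R_2^TR_2$, where $R_1,R_2$ are upper triangular with positive diagonals, and put
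\begin{equation}\label{eq:F}
F=(b/n)R_1W_2^{-1}R_1^T.
\end{equation}

\begin{lemma}\label{lem:window}
If $A\le(M_1/n)I_p$, then $Eg(F_J)\le2Eg(F)$ for every measurable $g\ge0$. For $2\le q\le n/32$ and every unit vector $x$,
\[
\|x^TF^{\pm1}x-1\|_{L^q}\le C\Big(\sqrt{\frac qn}+\frac mn\Big),\qquad
\|F^{\pm1}-I\|_{L^q}\le C\sqrt{\frac{m+q}{n}}.
\]
\end{lemma}

\begin{proof}
The scale matrix $U^{-1}(A+nS_n)_JU^{-T}$ is distributed as $A'+W_1$, where $A'=U^{-1}A_JU^{-T}$ has trace at most $1$. The density of $W_1$ is proportional to $|W|^{(n-m-1)/2}e^{-\tr W/2}$, and $n\ge m+1$. Hence the density of $A'+W_1$ is at most $e^{\tr A'/2}\le2$ times that of $W_1$. By (F4), the conditional law of $F_J$ given the scale matrix is the same as that of $F$ given $W_1$. This proves the first assertion.

Also by (F4), $x^TFx$ is distributed as $(\chi_n^2/n)(b/\chi_b^2)$, and $x^TF^{-1}x$ as $(n/\chi^2_{n-m+1})(\chi^2_{b+m-1}/b)$, with independent factors in both cases. The scalar bound follows from (F3). For the matrix bound, apply the scalar bound and (F1) with the exponent $q'=\min(m+q,n/32)\ge q$, for which $m/q'\le16$.
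\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $\Delta=f^P(\Sigma)-\Sigma_0$ and
\[
\xi=2\max_{|J|\le n/2}\|F_J\|\cdot\max_{|J|\le n/2}\frac{\|F_J^{-1}-I\|}{(|J|+\log p)^{1/2}}.
\]
The second maximum is the value of the objective in \eqref{eq:fP} at $\Sigma_0$, so it also bounds the value at $f^P(\Sigma)$. The triangle inequality and $\tilde\Sigma_J\le\|F_J\|\Sigma_{0,J}$ give
\[
\|\Delta_J\|_{\Sigma_{0,J}}\le\xi\,(|J|+\log p)^{1/2}\qquad\text{for } |J|\le n/2.
\]
There are at most $p^2$ windows. Lemma \ref{lem:window} and (F2) with $q=4+\log p\le n/32$, followed by the Cauchy--Schwarz inequality, yield $E\xi^2\le C/n$.

Take $h=\lceil7k\sqrt{\kappa_t}\,\rceil$. A window with $|J|\le h$ has length at most $8d_t\le n/2$, and $39(k/h)^2M_0\le\max(M_1,t)$. By Lemma \ref{lem:glue},
\[
\pm\Delta\le\xi(8d_t+\log p)^{1/2}\{\Sigma_0+\max(M_1,t)I_p\}\le2\xi(8d_t+\log p)^{1/2}(\Sigma_0+tI_p).
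\]
The bound on $E\xi^2$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:eff}}\label{sec:geom}

The following notation is used in all the remaining proofs. Let $G$ be a positive definite $k$-banded $m\times m$ matrix. Write $G=UU^T=LL^T$, where $U$ is upper triangular and $L$ is lower triangular. Both Cholesky factors are $k$-banded. Let $P_i$ be the orthogonal projection onto
\[
V_i=U^{-1}\operatorname{span}\{e_j:j\in\pa(i)\}\subset\operatorname{span}\{e_1,\ldots,e_{i-1}\},
\]
and let $K=\sum_{i=1}^mP_i$. The vectors $U^{-1}e_j$ have Gram matrix $G^{-1}$, so $UP_iU^T$ is the $i$th summand in \eqref{eq:eff}. Therefore $\dd(G)=\|K\|$.

For independent $g_i\sim N_m(0,P_i)$, define
\begin{equation}\label{eq:Z}
Z=\sum_{i=1}^m(g_ie_i^T+e_ig_i^T),\qquad\text{so that}\qquad EZ^2=K+\diag(\tr P_i).
\end{equation}
If $m\le p$ and $M_1I\le G\le M_0I$, then $G\oplus M_0I_{p-m}\in\calB_{p,k}$. The first $m$ projections of this matrix are those of $G$, padded with zeros. Hence
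\begin{equation}\label{eq:embed}
\dd(G)\le d^*.
\end{equation}

\begin{lemma}\label{lem:K}
$\dd(G)\le\min\{m,\ k(\|G\|\|G^{-1}\|)^{1/2}\}$.
\end{lemma}

\begin{proof}
The bound $m$ holds because $K$ is a sum of $m$ projections. For the other bound, note that $O=U^{-1}L$ is orthogonal. Let $E_j$ be the projection onto the first $j$ coordinates, with $E_j=0$ for $j\le0$ and $E_j=I$ for $j\ge m$. Triangularity gives
\[
U^{-1}\ran E_j=\ran E_j,\qquad U^{-1}\ran(I-E_j)=O\ran(I-E_j).
\]
Because $L$ is $k$-banded, $O\ran E_j\subset\ran E_{j+k}$. Thus $E_{j+k}-OE_jO^T$ is the orthogonal projection onto $U^{-1}\{\ran E_{j+k}\cap\ran(I-E_j)\}$. For $j=i-k-1$ this space is $V_i$. With $\Lambda=\diag(1,\ldots,m)$, we obtain
\[
0\le K\le K':=\sum_{j=-k}^m(E_{j+k}-OE_jO^T)=kI-\Lambda+O\Lambda O^T.
\]
Using $L=UO$,
\[
UK'O=\Big(\frac k2L-\Lambda L+L\Lambda\Big)+\Big(\frac k2U+\Lambda U-U\Lambda\Big)O.
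\]
The two matrices in parentheses have entries $-(i-j-k/2)L_{ij}$ and $(i-j+k/2)U_{ij}$. By Lemma \ref{lem:bern}, each has norm at most $(k/2)\|G\|^{1/2}$. Hence $\|K'\|\le k\|G\|^{1/2}\|U^{-1}\|$, as required.
\end{proof}

For $s\ge1$ and an integer $N\ge1$, let $\rho=(s-1)/(s+1)$, $\Omega_N=(\rho^{|i-j|})_{i,j\le N}$ and
\[
G_{s,N}=(\Omega_{N+1}\otimes I_k)^{-1}.
\]

\begin{lemma}\label{lem:AR}
The matrix $G_{s,N}$ has size $(N+1)k$, is $k$-banded, and has condition number at most $s^2$. It satisfies
\[
\dd(G_{s,N})\ge ks\Big(1-\frac{s}{2N}\Big),\qquad\text{and}\qquad\dd(G_{s,N})\ge kNe^{-2N/s}\quad\text{if }N\le s.
\]
\end{lemma}

\begin{proof}
The matrix $\Omega_{N+1}$ is the correlation matrix of an AR(1) process. Its inverse is tridiagonal, and its eigenvalues lie in the range $[1/s,s]$ of the spectral density $(1-\rho^2)/|1-\rho e^{\mathrm i\theta}|^2$. This gives the first assertions.

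The vectors $v_j=U^{-1}e_j$ have Gram matrix $\Omega_{N+1}\otimes I_k$, so any $k$ consecutive ones are orthonormal. Hence $P_i=\sum_{j\in\pa(i)}v_jv_j^T$ and $K\ge k\sum_{j\le Nk}v_jv_j^T$. It follows that
\[
\frac{\|K\|}{k}\ge\|\Omega_N\|\ge\frac1N\sum_{i,j\le N}\rho^{|i-j|}=s-\frac{(s^2-1)(1-\rho^N)}{2N}.
\]
The same average is at least $N\rho^{N-1}$. For $1<N\le s$ we have $\rho^{N-1}\ge e^{-2(N-1)/(s-1)}\ge e^{-2N/s}$, and the case $N=1$ is immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eff}]
Lemma \ref{lem:K} gives $d^*\le d$. Let $s=\sqrt\kappa$. Since $\dd$ is scale invariant, \eqref{eq:embed} gives $d^*\ge\dd(G_{s,N})$ whenever $(N+1)k\le p$.

If $p\ge2k$, take $N=\min(\lfloor s\rfloor,\lfloor p/k\rfloor-1)$. Then $kN\ge d/3$, and $d^*\ge d/(3e^2)\ge d/23$. If $k/d\to0$, take $N=\lfloor p/k\rfloor-1$, so that $kN/p\to1$. The first bound of Lemma \ref{lem:AR} gives $d^*/d\to1$ when $N/s\to\infty$, and the second gives it when $N/s\to0$.
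\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}}

A post-processed sample is a randomized estimator. We prove the lower bounds for an arbitrary randomized estimator $\hat\Sigma$.

\begin{lemma}\label{lem:vT}
Let $m\le p$ and $0<\eta\le1/2$. Let $G$ be a symmetric $k$-banded $m\times m$ matrix with $M_1I\le(1-\eta)G$ and $(1+\eta)G\le M_0I$. Then
\[
\sup_{\Sigma_0\in\calB_{p,k}}E\|\hat\Sigma-\Sigma_0\|^2_{\Sigma_0}\ge\Big(\frac{1-\eta}{1+\eta}\Big)^2\frac{\dd(G)}{n+Cm/\eta^2}.
\]
\end{lemma}

\begin{proof}
Equip the symmetric matrices with the inner product $\langle\Theta,\Theta'\rangle=\tr(\Theta\Theta')/2$, and let
\[
\calV=\Big\{\sum_i(x_ie_i^T+e_ix_i^T):x_i\in V_i\Big\}.
\]
The matrix $Z$ in \eqref{eq:Z} is a standard normal element of $\calV$. It is distributed as the orthogonal projection onto $\calV$ of $(Y+Y^T)/\sqrt2$, where $Y$ has independent $N(0,1)$ entries. Jensen's inequality and $E\|Y\|\le2\sqrt m$ give $E\|Z\|\le3\sqrt m$.

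For $\Theta\in\calV$ with $\|\Theta\|\le\eta$, put $\Sigma_\Theta=U(I+\Theta)U^T\oplus M_0I_{p-m}$. This matrix is $k$-banded, because $Ux_i$ and $Ue_i$ are supported on $\pa(i)\cup\{i\}$. It therefore belongs to $\calB_{p,k}$. With $\hat\Theta=U^{-1}\hat\Sigma_{[m]}U^{-T}-I$, we have
\begin{equation}\label{eq:reduce}
\|\hat\Theta-\Theta\|\le(1+\eta)\|\hat\Sigma-\Sigma_\Theta\|_{\Sigma_\Theta}.
\end{equation}
The Fisher information of the sample in a unit direction $\Theta'\in\calV$ is
\[
\frac n2\tr[\{(I+\Theta)^{-1}\Theta'\}^2]\le\frac{n}{(1-\eta)^2}.
\]

Let $\psi(\Theta)=(1-\|\Theta\|/\eta)_+$ and $v=\eta/(6\sqrt m)$. Give $\Theta$ the prior density on $\calV$ proportional to $\psi(\Theta)^2\exp\{-\langle\Theta,\Theta\rangle/(2v^2)\}$. This density is Lipschitz and has compact support. The function $\psi$ has Lipschitz constant $\sqrt2/\eta$, and $E\psi(vZ)^2\ge\{E\psi(vZ)\}^2\ge1/4$. Thus the Fisher information of the prior in a unit direction $\Theta'$ is at most
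\[
\frac{E\{2\,\partial_{\Theta'}\psi(vZ)-\psi(vZ)\langle Z,\Theta'\rangle/v\}^2}{E\psi(vZ)^2}
\le4\Big(\frac{2\sqrt2}{\eta}+\frac1v\Big)^2\le\frac{Cm}{\eta^2}.
\]

We now use the argument of the van Trees inequality \citep{GL95}. Let $\lambda$ be a nonzero linear functional on $\calV$, let $\Theta'$ be the unit vector along its gradient, and let $\hat\lambda$ be an estimator with finite Bayes risk. By integration by parts, the product of $\hat\lambda-\lambda(\Theta)$ and the joint score in direction $\Theta'$ has mean $\lambda(\Theta')$. Also $\lambda(\Theta')^2=E\lambda(Z)^2$. The Cauchy--Schwarz inequality therefore gives
\[
E\{\hat\lambda-\lambda(\Theta)\}^2\ge\frac{E\lambda(Z)^2}{n(1-\eta)^{-2}+Cm/\eta^2},
\]
where the left side includes the average over the prior. The inequality is trivial if $\lambda=0$ or if the Bayes risk is infinite.

Let $x$ be a unit top eigenvector of $K$. Apply the inequality to $\lambda(\Theta)=e_j^T\Theta x$ and $\hat\lambda=e_j^T\hat\Theta x$, and sum over $j$. The left sides add up to at most $E\|\hat\Theta-\Theta\|^2$. By \eqref{eq:Z}, the numerators add up to $x^T(EZ^2)x\ge\dd(G)$. The lemma follows from \eqref{eq:reduce}.
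\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Write $u=1-1/\kappa$. The constant function $f=M_1I_p$ has P-risk at most $u^2$, because $0\le\Sigma_0-M_1I_p\le u\Sigma_0$. Together with Theorem \ref{thm:proj}, this proves the upper bound. For the lower bound we may assume $u>0$, and it suffices to treat $d_t$ and $\log p$ separately.

\emph{The term $d_t$.} Replacing $k$ by $\min(k,\lfloor p/2\rfloor)$ shrinks the class and changes $d_t$ by at most a factor of two, so assume $p\ge2k$. Restrict to the subclass with lower eigenvalue bound $M_1'=\max(M_1,t/2)$. On this subclass $\|\Delta\|_{\Sigma_0+tI_p}\ge\|\Delta\|_{\Sigma_0}/3$.

Let $\eta=u/3$. Then $(1+\eta)/(1-\eta)\le\min(\kappa,2)\le M_0/M_1'$, so
\[
s^2:=\frac{M_0}{M_1'}\cdot\frac{1-\eta}{1+\eta}\ge\max(1,\kappa_t/2).
\]
Take $N=\min(\lfloor s\rfloor,\lfloor p/k\rfloor-1)$, for which $kN\ge d_t/3$. A scalar multiple of $G_{s,N}$ satisfies the hypotheses of Lemma \ref{lem:vT} for the subclass. Its size is at most $2kN$, and $\dd(G_{s,N})\ge e^{-2}kN$. Hence
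\[
\calR_t^*\ge\frac{c\,kN}{n+CkN/u^2}\ge c\min(u^2,d_t/n).
\]

\emph{The term $\log p$.} We use the familiar testing argument with diagonal alternatives \citep{CZZ10}. Let $\delta=\min\{u,1/2,(n^{-1}\log p)^{1/2}\}$, and compare $M_0I_p$ with the matrices $M_0(I_p-\delta e_je_j^T)\in\calB_{p,k}$, $j\in[p]$. Under $M_0I_p$, the $p$ likelihood ratios are independent, with mean one and second moment $(1-\delta^2)^{-n/2}\le e^{n\delta^2}\le p$.

The uniform mixture of the alternatives thus has chi-square divergence at most $1$ from the null, and total variation distance at most $1/2$. It follows that $\|\hat\Sigma-\Sigma_0\|\ge\delta M_0/2$ with probability at least $1/4$ for one of these $p+1$ values of $\Sigma_0$. Since $\|\Delta\|_{\Sigma_0+tI_p}\ge\|\Delta\|/(2M_0)$, we obtain $\calR_t^*\ge\delta^2/64$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

We first bound the norm of $Z$ with leading constant one. We then show that $Z$ is the leading term in the error of the dual estimator on a window.

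\begin{lemma}\label{lem:free}
In the notation of Section \ref{sec:geom}, let $\lambda\ge\max\{\dd(G),k\}$ and $\theta=mk/\lambda^2+(k+2\sqrt m)/\lambda$. Then
\[
E\|Z\|\le\sqrt\lambda\,(1+2\sqrt\theta)+C\lambda^{1/4}(\log m)^{3/4}.
\]
\end{lemma}

\begin{proof}
If $m=1$ then $Z=0$, so let $m\ge2$. We use Corollary 2.2 and Lemma 2.4 of \citet{BBvH23}, the latter due to \citet{L99}. They imply that a centred symmetric Gaussian $m\times m$ matrix satisfies, for every deterministic $Y>0$,
\[
E\|Z\|\le\lambda_{\max}\{Y^{-1}+E(ZYZ)\}+C\|EZ^2\|^{1/4}\|\mathrm{Cov}(Z)\|^{1/4}(\log m)^{3/4},
\]
where $\mathrm{Cov}(Z)$ is the covariance matrix of the $m^2$ entries. Here $\|EZ^2\|\le2\lambda$ by \eqref{eq:Z}, and $\|\mathrm{Cov}(Z)\|\le2$ because $Z$ is standard normal in $\calV$.

Expanding \eqref{eq:Z} gives
\begin{equation}\label{eq:ZYZ}
E(ZYZ)=\sum_iY_{ii}P_i+\sum_i\tr(P_iY)e_ie_i^T+\sum_i(P_iYe_ie_i^T+e_ie_i^TYP_i).
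\end{equation}
Put $\gamma=\sqrt\theta$ and $Y=\lambda^{-1/2}\{(1+\gamma)I-K/\lambda\}^{-1}$. Then $\|Y\|\le1/(\gamma\sqrt\lambda)$. By convexity, $(1+\gamma-x)^{-1}\le1+x/\gamma$ on $[0,1]$, so $\sqrt\lambda\,Y_{ii}\le1+K_{ii}/(\gamma\lambda)$. Since $\tr K\le mk$, the first sum in \eqref{eq:ZYZ} is at most
\[
\lambda^{-1/2}\Big(K+\frac{mk}{\gamma\lambda}I\Big).
\]
The second sum has norm at most $k\|Y\|$. The third has Frobenius norm at most $2\sqrt m\|Y\|$. When $Y^{-1}$ is added, the terms in $K$ cancel, and
\[
Y^{-1}+E(ZYZ)\le\sqrt\lambda\,(1+\gamma+\theta/\gamma)I=\sqrt\lambda\,(1+2\sqrt\theta)I.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dual}
Let $A\le(M_1/n)I_p$, let $J$ be a window of length $m$, and let $Z$ be the matrix \eqref{eq:Z} for $G=\Sigma_{0,J}$. Put $\alpha=(1+n/b)^{1/2}$. If $r\ge\max(2,\log m)$ and $m+r\le n/384$, then
\[
\big\{E\|\calD(\tilde\Sigma_J)-\Sigma_{0,J}\|^r_{\Sigma_{0,J}}\big\}^{1/r}
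\le2^{1/r}\Big\{\frac{\alpha E\|Z\|+C\sqrt r}{\sqrt n}+C\,\frac{m+r}{n}\Big\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:window}, at the cost of the factor $2^{1/r}$ we may replace $\tilde\Sigma_J$ by $UFU^T$, with $F$ as in \eqref{eq:F}. Let $\Gamma=F^{-1}$ and $q=3(m+r)$, so that $4q\le n/32$.

\emph{Step 1: a formula for the error.}
Let $\Pi_i$ be the projection onto $V_i$ that is orthogonal for the inner product $x^T\Gamma y$. Put $\beta_i=\Pi_ie_i$ and $\phi_i=(e_i-\beta_i)^T\Gamma(e_i-\beta_i)$. The matrix $U^{-1}$ maps the vectors supported on $\pa(i)\cup\{i\}$ onto $V_i\oplus\bbR e_i$. The definition of $u_i$ says that $U^{-1}u_i$ lies in this space, is $\Gamma$-orthogonal to $V_i$, and has $\Gamma$-norm one. Thus $U^{-1}u_i=\pm(e_i-\beta_i)/\sqrt{\phi_i}$, and
\[
U^{-1}\calD(UFU^T)U^{-T}=(I-\Xi)\Phi(I-\Xi)^T,\qquad\Xi=\sum_i\beta_ie_i^T,\quad\Phi=\diag(1/\phi_i).
\]
The relative error is therefore at most
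\begin{equation}\label{eq:three}
\|\Xi+\Xi^T\|+\|\Xi\|^2+(1+\|\Xi\|)^2\|\Phi-I\|.
\end{equation}
We have $\phi_i\le\Gamma_{ii}$. The $i$th coordinate of $e_i-\beta_i$ is one, so the Cauchy--Schwarz inequality gives $1\le\phi_iF_{ii}$. Hence $2-\Gamma_{ii}\le1/\phi_i\le F_{ii}$. By Lemma \ref{lem:window} and (F2),
\begin{equation}\label{eq:Phi}
\|\Phi-I\|_{L^{3r}}\le C\{(r/n)^{1/2}+m/n\}.
\end{equation}

\emph{Step 2: the columns $\beta_i$ are conditionally normal.}
By Bartlett's decomposition, the entries of $R_1$ and $R_2$ on and above the diagonal are independent. Write their $i$th columns as $\rho_ie_i+z_i$ and $\rho_i'e_i+z_i'$. Here $z_i$ and $z_i'$ are standard normal in $\bbR^{i-1}=\operatorname{span}\{e_1,\ldots,e_{i-1}\}$, and $\rho_i^2\sim\chi^2_{n-m+i}$. Let $\calG_i$ be the $\sigma$-field generated by all the diagonal entries and by $(z_j,z_j')$, $j\le i$.

Let $R=R_1R_2^{-1}$, so that $\Gamma=(n/b)R^{-T}R^{-1}$. The leading $(i-1)\times(i-1)$ blocks $R^{(i)}$ and $\Gamma^{(i)}$ of $R$ and $\Gamma$ are $\calG_{i-1}$-measurable, and $R^{(i)}R^{(i)T}=(n/b)(\Gamma^{(i)})^{-1}$. The $i$th column of the equation $RR_2=R_1$ reads
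\[
\rho_i'Re_i=\rho_ie_i+z_i-R^{(i)}z_i'=\rho_ie_i+\Upsilon_i\zeta_i,
\qquad
\Upsilon_i=\{I+(n/b)(\Gamma^{(i)})^{-1}\}^{1/2}.
\]
The vector $\zeta_i$ defined by this equation is standard normal in $\bbR^{i-1}$, is $\calG_i$-measurable, and is independent of $\calG_{i-1}$.

For $j<i$ we have $e_j^T\Gamma Re_i=(n/b)(R^{-1}e_j)^Te_i=0$. Therefore $\Pi_iRe_i=0$, which gives $\beta_i=-\Pi_i\Upsilon_i\zeta_i/\rho_i$. We write this as
\[
-\sqrt n\,\beta_i=\alpha P_i\zeta_i+Q_i\zeta_i,\qquad Q_i=\frac{\sqrt n}{\rho_i}\Pi_i\Upsilon_i-\alpha P_i\quad\text{on }\bbR^{i-1}.
\]
The restriction of $\Pi_i$ to $\bbR^{i-1}$ is determined by $\Gamma^{(i)}$, so $Q_i$ is $\calG_{i-1}$-measurable. Consequently
\[
-\sqrt n\,\Xi=\alpha T+T',\qquad T=\sum_iP_i\zeta_ie_i^T,\quad T'=\sum_iQ_i\zeta_ie_i^T,
\]
and $T+T^T$ has the law of $Z$.

\emph{Step 3: the remainder.}
Let $\omega$ be the largest of $\|F-I\|$, $\|\Gamma-I\|$ and $\max_i|n/\rho_i^2-1|$. By Lemma \ref{lem:window}, (F2) and (F3), $\|\omega\|_{L^{4q}}\le C(q/n)^{1/2}$.

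The eigenvalues of $\Gamma$, and of its compression to any subspace, lie in $[(1+\omega)^{-1},1+\omega]$. Hence $\|\Upsilon_i-\alpha I\|\le\omega$. Also $|\sqrt n/\rho_i-1|\le\omega$. With the inverse taken on $V_i$,
\[
\Pi_i-P_i=(P_i\Gamma P_i)^{-1}P_i(\Gamma-I)(I-P_i),
\]
so $\|\Pi_i-P_i\|\le\omega(1+\omega)$. It follows that $\max_i\|Q_i\|\le C\omega(1+\omega)^3$, and the $L^q$ norm of this quantity is at most $C(q/n)^{1/2}$.

A continuous local martingale $M$ starting at zero satisfies $\|M\|_{L^q}\le2\sqrt q\,\|\langle M\rangle^{1/2}\|_{L^q}$ \citep[Appendix]{CK91}. Realize the pairs $(z_i,z_i')$ as successive Brownian increments. For unit vectors $x,y$, the sum $x^TT'y=\sum_iy_ix^TQ_i\zeta_i$ is then a stochastic integral with quadratic variation at most $\max_i\|Q_i\|^2$. Likewise $x^TTy$ has quadratic variation at most one. By (F1),
\[
\|T'\|_{L^q}\le Cq/\sqrt n,\qquad\|T\|_{L^q}\le C\sqrt q,\qquad\|\Xi\|_{L^q}\le C(q/n)^{1/2}.
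\]
The spectral norm is $\sqrt2$-Lipschitz on $\calV$, so Gaussian concentration gives $\|Z\|_{L^r}\le E\|Z\|+C\sqrt r$. Therefore
\[
\|\Xi+\Xi^T\|_{L^r}\le\frac{\alpha E\|Z\|+C\sqrt r}{\sqrt n}+\frac{Cq}{n}.
\]
By H\"older's inequality and \eqref{eq:Phi}, the other two terms of \eqref{eq:three} have $L^r$ norm at most $C\{(r/n)^{1/2}+q/n\}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The hypotheses imply that $d$, $\kappa$, $p/k$ and $\ell$ tend to infinity. For large $n$ we thus have $h\ge6k$ and, by Proposition \ref{prop:eff}, $k\le d/23\le d^*\le d$.

\emph{Upper bound.} Let $\hat\Sigma$ be the right side of \eqref{eq:fD}, and let
\[
\delta=\max_l\|\calD(\tilde\Sigma_{J_l})-\Sigma_{0,J_l}\|_{\Sigma_{0,J_l}}.
\]
Then $\pm\calT(\hat\Sigma-\Sigma_0)\le\delta\calT(\Sigma_0)$. Since $(k/h)^2M_0\le M_1/\ell^2$, Lemma \ref{lem:glue} gives
\[
\|\hat\Sigma-\Sigma_0\|_{\Sigma_0}\le(1+39/\ell^2)\,\delta.
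\]
If $\hat\Sigma$ is not positive definite, its relative error is at least one, while that of $M_1I_p$ is less than one. The same bound therefore holds for $f^D(\Sigma)$.

Each window $J_l$ has length $m\le\min(h,p)\le2\ell d$. By the choice of $\ell$,
\[
mk/d^2\le2\ell^{-3},\qquad m/(nd)^{1/2}\le2/\ell.
\]
In particular $m=o(d^2)$. By \eqref{eq:embed}, Lemma \ref{lem:free} applies with $\lambda=d^*$, and it gives $E\|Z\|\le\{1+o(1)\}\sqrt{d^*}$ uniformly in the window and in $\Sigma_0$.

Take $r=(d\log p)^{1/2}$, so that $r/\log p\to\infty$ and $r/d\to0$. There are at most $p^2$ distinct windows. Lemma \ref{lem:dual} and (F2) yield
\[
\|\delta\|_{L^2}\le\|\delta\|_{L^r}\le(2p^2)^{1/r}\{\alpha+o(1)\}(d^*/n)^{1/2}=\{\alpha+o(1)\}(d^*/n)^{1/2}.
\]
This proves \eqref{eq:exactupper}. Choosing $a=n^2$ shows that $\calR_0^*\le\{1+o(1)\}d^*/n$.

\emph{Lower bound.} Fix $\eta\in(0,1/4)$. By passing to subsequences, it suffices to consider two cases.

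Suppose first that $p=O(k\sqrt\kappa)$, so that $p=o(n)$. Let $G^*\in\calB_{p,k}$ attain $d^*$, and put $G=(1-2\eta)G^*+4\eta M_1I_p$. Once $\kappa\ge4$, the eigenvalues of $G$ lie in $[(1+2\eta)M_1,(1-\eta)M_0]$, so Lemma \ref{lem:vT} applies with $m=p$. We have $(1-2\eta)G^*\le G\le(1+2\eta)G^*$. The map $H$ in \eqref{eq:eff} is order preserving and homogeneous of degree one, so $\dd(G)\ge d^*(1-2\eta)/(1+2\eta)$.

Suppose next that $p/(k\sqrt\kappa)\to\infty$. Let $s^2=\kappa(1-\eta)/(1+\eta)$ and $N=\lceil s/\eta\rceil$. Then $m=(N+1)k=O(d)$, which is both $o(n)$ and $o(p)$. Lemma \ref{lem:vT} applies to a scalar multiple $G$ of $G_{s,N}$. By Lemma \ref{lem:AR}, $\dd(G)\ge ks(1-\eta/2)\ge(1-C\eta)d^*$.

In both cases $\liminf n\calR_0^*/d^*\ge1-C\eta$, and we let $\eta\to0$. The explicit formulas follow from Proposition \ref{prop:eff}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bandeira et al.(2023)]{BBvH23}
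Bandeira, A. S., Boedihardjo, M. T. and van Handel, R. (2023). Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 419--487.

\bibitem[Bickel and Levina(2008)]{BL08}
Bickel, P. J. and Levina, E. (2008). Regularized estimation of large covariance matrices. \emph{Ann. Statist.} 36, 199--227.

\bibitem[Boas(1954)]{B54}
Boas, R. P. (1954). \emph{Entire Functions}. Academic Press.

\bibitem[Cai et al.(2010)]{CZZ10}
Cai, T. T., Zhang, C.-H. and Zhou, H. H. (2010). Optimal rates of convergence for covariance matrix estimation. \emph{Ann. Statist.} 38, 2118--2144.

\bibitem[Carlen and Kr\'ee(1991)]{CK91}
Carlen, E. and Kr\'ee, P. (1991). $L^p$ estimates on iterated stochastic integrals. \emph{Ann. Probab.} 19, 354--368.

\bibitem[Chandler-Wilde et al.(2023)]{CCL23}
Chandler-Wilde, S. N., Chonchaiya, R. and Lindner, M. (2023). Convergent spectral inclusion sets for banded matrices. arXiv:2306.11138.

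\bibitem[Chen et al.(2012)]{CGT12}
Chen, R. Y., Gittens, A. and Tropp, J. A. (2012). The masked sample covariance estimator: an analysis using matrix concentration inequalities. \emph{Inf. Inference} 1, 2--20.

\bibitem[Cycon et al.(1987)]{CFKS87}
Cycon, H. L., Froese, R. G., Kirsch, W. and Simon, B. (1987). \emph{Schr\"odinger Operators}. Springer.

\bibitem[Demko et al.(1984)]{DMS84}
Demko, S., Moss, W. F. and Smith, P. W. (1984). Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 491--499.

\bibitem[Gill and Levit(1995)]{GL95}
Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

\bibitem[Hu and Negahban(2017)]{HN17}
Hu, A. and Negahban, S. (2017). Minimax estimation of bandable precision matrices. arXiv:1710.07006.

\bibitem[Kauermann(1996)]{K96}
Kauermann, G. (1996). On a dualization of graphical Gaussian models. \emph{Scand. J. Statist.} 23, 105--116.

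\bibitem[Lee and Lee(2018)]{LL18}
Lee, K. and Lee, J. (2018). Optimal Bayesian minimax rates for unconstrained large covariance matrices. \emph{Bayesian Anal.} 13, 1215--1233.

\bibitem[Lee et al.(2020)]{LLL20}
Lee, K., Lee, K. and Lee, J. (2020). Post-processed posteriors for banded covariances. arXiv:2011.12627.

\bibitem[Lee et al.(2021)]{LLL21}
Lee, K., Lee, K. and Lee, J. (2021). Estimation of conditional mean operator under the bandable covariance structure. arXiv:2103.06420.

\bibitem[Lehner(1999)]{L99}
Lehner, F. (1999). Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.} 121, 453--486.

\bibitem[Levina and Vershynin(2012)]{LV12}
Levina, E. and Vershynin, R. (2012). Partial estimation of covariance matrices. \emph{Probab. Theory Related Fields} 153, 405--419.

\bibitem[Meckes(2019)]{Me19}
Meckes, E. S. (2019). \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press.

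\bibitem[Muirhead(1982)]{M82}
Muirhead, R. J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.

\bibitem[Vershynin(2018)]{V18}
Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\bibitem[Xiao and Bunea(2014)]{XB14}
Xiao, L. and Bunea, F. (2014). On the theoretic and practical merits of the banding estimator for large covariance matrices. arXiv:1402.0844.

\end{thebibliography}
\end{document}
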